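# The Cost of Preference Elicitation in Matching Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A matching can be checked for stability with two comparisons per acceptable pair. We prove that no constant number of questions per pair suffices to find a stable matching. With $n$ agents on each side and lists of length $L$, every deterministic procedure must ask $\Omega(nL\min\{\log L,\log\log(n/L)\})$ yes/no questions in the worst case, whatever the questions are. The same bound holds for randomized procedures that ask pairwise comparisons. For lists of polylogarithmic length both complexities are therefore $\Theta(nL\log L)$, the cost of eliciting all preferences. This settles, for such lists, a question of Gonczarowski, Nisan, Ostrovsky and Rosenbaum. The case of complete lists remains open.

## 1 Introduction

This paper studies how much a designer must learn about preferences in order to find a stable matching. Ranking potential partners takes effort, so one would like to ask each participant as little as possible. Three benchmarks frame the problem. In each, there are $n$ agents on either side, and each agent has at most $L$ acceptable partners.

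**(i) Asking for Everything.** The designer can sort every list and run deferred acceptance (Gale and Shapley, 1962). This takes $O(nL\log L)$ comparisons.

**(ii) Checking a Proposal.** Given a matching, the designer can have every agent compare its partner with each alternative. This decides stability with $O(nL)$ comparisons.

**(iii) Knowing One Side.** If the lists of one side are public, that side can propose, and each proposal costs at most one comparison. A stable matching is then found with $O(nL)$ comparisons (Bampis et al., 2024).

Is the logarithm in (i) necessary when both sides' lists are private? Gonczarowski et al. (2019) asked this for complete lists, both for arbitrary yes/no questions and, as their Open Problem 1.1, for comparisons. They also noted the obstacle posed by (ii): an argument that only measures the cost of certifying the answer cannot give a superlinear bound. We overcome this obstacle whenever $L$ and $n/L$ both grow.

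Section 2 gives the model and Section 3 states the lower bounds. Section 4 introduces a probing problem on a tree, which Section 5 embeds in a market. Section 6 applies the construction to two decision problems, and Section 7 discusses what remains open. All proofs are in the appendix.

### 1.1 Model and Contributions

The designer knows which pairs are mutually acceptable and questions the agents adaptively, one at a time. Agents answer truthfully, and computation is free.

Theorem 1 bounds deterministic procedures that may ask an agent any yes/no question about its list. It is thus a lower bound on communication among the agents. Theorem 2 bounds randomized procedures that ask comparisons. Both show that benchmark (i) is optimal up to a constant factor when lists have polylogarithmic length (Corollary 1).

The proofs share one construction. A secret is split among the leaves of a tree. To read it, one must examine the leaves at correctly aligned positions, and the alignment is hidden in the same way. Each level of the tree forces small corrections, and these accumulate like a random walk. As a result, any algorithm examines a constant fraction of all positions, although a solution uses only one position per leaf (Proposition 1). We build a market whose stable matchings reveal the secret (Proposition 2). In this market, examining a constant fraction of the positions is as expensive as sorting (Propositions 3 and 4).

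### 1.2 Related Literature

Two lines of work are closest to ours.

1. *Lower bounds for stable matching.* For complete lists, Ng and Hirschberg (1990) prove a quadratic bound for rank queries. Segal (2007) proves that $\Omega(n^2)$ bits must be communicated among the agents, even nondeterministically. Gonczarowski et al. (2019) extend this to randomized communication between the two sides, and Rosenbaum (2025) treats solvability of roommates problems. These bounds are linear in the number of acceptable pairs. Chou and Lu (2010) obtain $\Omega(n^2\log n)$ for deterministic algorithms that may only read single bits of the lists.

2. *Networks and recursive constructions.* The correspondence between stable matchings and networks of comparators is due to Mayr and Subramanian (1992) and Subramanian (1994). Recursive composition of a small gadget separates decision trees from unambiguous certificates (Kothari, Racicot-Desloges and Santha, 2015). Nested searches give lower bounds for Tarski fixed points (Etessami et al., 2020; Li et al., 2026). We need the forced queries to cover a constant fraction of all positions, and bounds on their number alone do not ensure this.

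Our reductions from questions to probes follow the simulation method of Raz and McKenzie (1999). Keeping both sides' data equal until a mismatch is needed resembles the treatment of equality by Loff and Mukhopadhyay (2019). The random walk estimate is in the spirit of the Pascal principle for moving traps (see Drewitz et al., 2012). We prove the versions we need.

## 2 Model

A **market** consists of:

1. a finite set of individuals $I$,
2. a finite set of institutions $S$, each with one seat,
3. a set $E\subseteq I\times S$ of mutually **acceptable pairs**, and
4. a **profile** that gives each agent a strict **list** of its acceptable partners.

A **matching** is a set of disjoint acceptable pairs. It is **stable** if there is no acceptable pair whose members prefer each other to their assignments, being unmatched ranking last. We use the rural hospitals theorem: *the same agents are unmatched in all stable matchings of a market* (Gale and Sotomayor, 1985; Roth, 1986).

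The designer knows the graph $(I,S,E)$ but not the profile. A **question** is addressed to one agent, and its answer is any specified yes/no function of that agent's list. A **comparison** asks which of two partners the agent prefers. A **procedure** asks questions adaptively and outputs a matching. Its **cost** is the largest number of questions it may ask.

Consider all graphs with at most $n$ agents on each side and lists of length at most $L$.

- $Q_{\rm det}(n,L)$ is the least cost that suffices, on each such graph, for a deterministic procedure with arbitrary questions to find a stable matching for every profile.
- $Q_{\rm rand}(n,L)$ is the corresponding cost for randomized procedures that ask comparisons and succeed with probability at least $2/3$ on every profile.

We write $[k]=\{1,\dots,k\}$ and $\log=\log_2$.

## 3 Lower Bounds

**Theorem 1.** *There is a constant $c>0$ such that, whenever $L$ and $n/L$ are sufficiently large,*
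$$Q_{\rm det}(n,L)\ \ge\ c\,nL\min\{\log L,\ \log\log(n/L)\}.$$

**Theorem 2.** *The same bound holds for $Q_{\rm rand}(n,L)$.*

Since sorting all lists takes $O(nL\log L)$ comparisons, we obtain the following.

**Corollary 1.** *Fix $C>0$. For all sufficiently large $L$ and all $n$ with $L\le(\log n)^C$, both $Q_{\rm det}(n,L)$ and $Q_{\rm rand}(n,L)$ are $\Theta(nL\log L)$. Both are $\omega(nL)$ whenever $L\to\infty$ and $L=o(n)$.*

## 4 Probing a Tree

Let $\kappa=10^4$, and let $W$ be a sufficiently large integer such that $2\kappa$ divides $W+1$. Put
$$N=W^2,\qquad H=W^{11},\qquad \Sigma=\mathbb Z_3^{\{0,\dots,N\}\times[W]}.$$
Elements of $\Sigma$ are **symbols**, and $c[k,p]$ denotes a coordinate of the symbol $c$. For $q\in\{0,\dots,W+1\}$, let $\bar q$ be the nearest element of $[W]$.

Take a complete tree of depth $N$ in which each internal node has $6H$ children. Let $\Lambda$ be the number of leaves. The children of a node form $H$ **hexagons**. A hexagon consists of nodes $U_i,V_i$ for $i\in\mathbb Z_3$ and has a **label** $\sigma\in\mathbb Z_3$, which is also the label of its six nodes. The **offset** of $U_\sigma$ is $+1$, that of $V_\sigma$ is $-1$, and the other four offsets are $0$. Position $p\in[W]$ of a node **corresponds** to position $\overline{p+\xi}$ of a child with offset $\xi$. By iteration it corresponds to one position of every descendant.

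The label $\theta\in\mathbb Z_3$ of the root is the **secret**. Each leaf $\ell$ stores symbols $a_\ell(1),\dots,a_\ell(W)$ in $W$ **cells**. For an internal node $v$, let $a_v(p)$ be the sum of its children's symbols at the positions corresponding to $p$. A **tree instance** is a choice of labels and leaf symbols such that
$$a_v(p)[k,p]=\text{label of }v\qquad\text{for every node }v\text{ of depth }k\text{ and every }p\in[W].\tag{1}$$
In a **random tree instance** the labels are independent and uniform, and the leaf symbols are uniform subject to (1). A **probe** reveals the symbol in one cell.

**Example 1 (A Wasted Reading).** Suppose an algorithm wants $a_v(p)$ and has read none of the children's symbols. In a given hexagon it reads $U_0$ at position $p$, and so learns $\sigma$. With probability $1/3$ it finds $\sigma=0$ and must read $U_0$ again at $p+1$. Starting with any other child carries the same risk.

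**Proposition 1.** *There is an absolute constant $c_1>0$ with the following property. Any algorithm that finds the secret of a random tree instance with error probability at most $c_1/3$ makes at least $c_1W\Lambda/2$ probes in expectation.*

## 5 Hard Markets

### 5.1 Networks

A **device** is a market in which some individuals are designated as **inputs** and equally many others as **outputs**. These individuals are called **wires**, and each is **on** or **off**. A setting of the wires is **legal** if, after the off inputs are removed, the device has a stable matching whose unmatched individuals are exactly the on outputs, and the numbers of on inputs and on outputs agree. We use two devices.

A **gate** has inputs $e,e'$, outputs $o,o'$ and institutions $u,u'$, with lists
$$u:\ e\succ e'\succ o,\qquad u':\ e'\succ o',\qquad e':\ u\succ u'.$$
Each of $e,o,o'$ has one acceptable partner. For any setting of the inputs, it is legal to set $o=e\vee e'$ and $o'=e\wedge e'$.

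A **block** has a size $D$, which is a multiple of $T=W+1$, and depends on two **class maps** $x,y:[D]^2\to[T]$. Its agents are:

- individuals $i_j$ and institutions $s_k$, for $j,k\in[D]$;
- individuals $z_r$ and institutions $u_r$, for $r\in[D+T]$;
- individuals $e_r$ and $o_r$, for $r\in[T]$.

Its first and second input bundles are $(e_1,\dots,e_T)$ and $(z_{D+1},\dots,z_{D+T})$. Its first and second output bundles are $(o_1,\dots,o_T)$ and $(z_1,\dots,z_T)$. The lists are as follows, omitting agents that do not exist.

1. $e_r$ lists only $u_r$, and $o_r$ lists only $u_{D+r}$.
2. $u_r$ lists $e_r$, then the $i_j$ with $r-T\le j\le r$ by increasing $j$, then $o_{r-D}$.
3. $z_r$ lists the $s_k$ with $r-T\le k\le r$ by decreasing $k$.
4. $i_j$ lists $u_j\succ\dots\succ u_{j+T}$, with each $s_k$ inserted in the gap just above $u_{j+x(j,k)}$.
5. $s_k$ lists $z_{k+T}\succ\dots\succ z_k$, with each $i_j$ inserted in the gap just below $z_{k+y(j,k)-1}$.

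Entries in the same gap are ordered by index. A pair $(j,k)$ **straddles** $p\in[W]$ if $x(j,k)\le p<y(j,k)$. We only use blocks in which, for each $p$, all pairs straddling $p$ have the same $j$. The **lag** $\lambda_p$ is $1$ if some pair straddles $p$, and $0$ otherwise.

**Lemma 1.** *For every $p\in[W]$ the following setting of a block is legal. The two input bundles have their first $p$ and $p-1$ wires on, and the two output bundles have their first $p-\lambda_p$ and $p-1+\lambda_p$ wires on.*

A **network** is a collection of devices in which some outputs are identified, one to one, with inputs of other devices. Cycles are allowed. The remaining inputs and outputs are **free**. A **state** is a setting of all wires that is legal for every device.

Once its free inputs are set, a network becomes a market. A wire lists the institutions of the device she leaves, followed by those of the device she enters. A free input that is off receives a new first choice, which accepts only her.

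**Lemma 2.** *If the network has a state with the given free inputs, then the unmatched individuals in every stable matching are exactly the free outputs that are on in this state.*

It is therefore enough to exhibit one state, however many the network has.

### 5.2 Encoding the Tree

Define $B_0=1$ and
$$B_k=6(W+2)|\Sigma|F_k,\qquad F_k=W\,3^H|\Sigma|^{6H}B_{k-1}.$$
Put $B=B_N$ and $M=B|\Sigma|$. Then $\Lambda\le M$ and $\log M=O(W^{16})$. Call $(K,D)$ **admissible** if $K\ge M^4$ is a multiple of $2M$ and $D\ge W\log^2K$ is a multiple of $W+1$.

The market will contain $K$ blocks of size $D$ for each leaf, so $\beta=K\Lambda$ blocks in all. Number the symbols by the residues modulo $|\Sigma|$. A profile **encodes** a tree instance if, for each leaf $\ell$ and each $p$, the sum of $\lambda_p$ over the blocks of $\ell$ lies strictly between $0$ and $K$ and is congruent to $B\,a_\ell(p)$ modulo $M$.

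**Proposition 2.** *For admissible $(K,D)$ there is a market containing these blocks, with $O(\beta D)$ agents, $\Theta(\beta D^2)$ acceptable pairs and lists of length at most $3D$. Everything except the class maps is fixed. It has individuals $\omega_0,\omega_1,\omega_2$ with the following property: if the profile encodes a tree instance with secret $\theta$, then every stable matching leaves $\omega_\theta$ unmatched and matches the other two.*

The next two results concern this market.

**Proposition 3.** *A deterministic procedure with arbitrary questions that determines the secret on every encoding profile has cost $\Omega(\beta D^2\log W)$.*

**Proposition 4.** *There is a distribution on encoding profiles under which any randomized comparison procedure that determines the secret with error probability at most $c_1/6$ has cost $\Omega(\beta D^2\log W)$.*

## 6 Application

The construction also applies to problems whose answer is a single bit. In a **roommates problem** the graph of acceptable pairs need not be bipartite, and a stable matching may fail to exist.

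**Corollary 2.** *Consider problems with at most $m$ acceptable pairs and lists of length $O(\log^3m)$. In the models of Theorems 1 and 2, each of the following has worst-case cost $\Theta(m\log\log m)$:*

1. *deciding whether a given individual is matched in the stable matchings of a market;*
2. *deciding whether a roommates problem has a stable matching.*

## 7 Discussion

**Complete lists.** We do not resolve the original case $L=n$. Different leaves use different agents, so our markets have vanishing density, and the gain over the linear bound disappears when $n/L$ is bounded. For $L$ beyond polylogarithmic size, a gap remains between our bounds and $O(nL\log L)$.

**Why two theorems?** Neither implies the other, and our proofs do not cover randomized procedures with arbitrary questions. The distribution in Proposition 4 is easy for such procedures, because asking for the parity of every class locates all mismatches between $x$ and $y$.

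**Questions to a whole side.** Gonczarowski et al. (2019) also allow a question to depend on all lists of one side. Theorem 1 does not cover such questions. Its proof uses the fact that each question concerns a single agent.

## 8 Conclusion

Finding a stable matching requires asymptotically more information than verifying one. When lists have polylogarithmic length, no deterministic questioning of the agents, and no randomized use of comparisons, improves on full elicitation by more than a constant factor in the worst case.

## A Mathematical Appendix and Proofs

### Proposition 1

**Part 1. Labels can be drawn late.**

Call position $p$ of node $v$ **exposed** once the corresponding cell has been probed in every leaf of the subtree of $v$. Each equation in (1) prescribes the sum of one coordinate over such a set of cells. Different equations involve disjoint sets of coordinates.

A run can therefore be generated as follows. Draw the algorithm's coins at the start. After each probe, move up from the probed leaf. Whenever a node has an exposed position and its label is not yet drawn, draw that label uniformly. Then answer the probe: a coordinate that completes an equation in (1) takes the required value, and all other coordinates are uniform. This is well defined, since a position of $v$ can be exposed only if every descendant has an exposed position, in which case all offsets below $v$ are known. Thus each label is uniform given the history before its draw.

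An algorithm that stops without exposing a position of the root errs with conditional probability $2/3$. If its error is at most $c_1/3$, it stops in this way with probability at most $c_1/2$. Letting it continue adds at most $c_1W\Lambda/2$ expected probes. It therefore suffices to show that an algorithm that always exposes a position of the root makes at least $c_1W\Lambda$ expected probes.

Let $f_v$ be the first exposed position of $v$, taking the smallest in case of a tie. In each hexagon, call the first node to have an exposed position **fresh**. The history before the hexagon's label is drawn determines its fresh node $v$ and the position $f_v$. It also determines all first positions, fresh nodes and labels below $v$.

**Part 2. Fresh offsets along a random path are nearly independent.**

Choose a uniform root-to-leaf path $v_0,\dots,v_N$, independently of the run. Write $f_k=f_{v_k}$, and let $\xi_k$ be the offset of $v_k$. Given the run and $v_{k-1}$, the offset $\xi_k$ equals $-1,0,1$ with probabilities $\frac16,\frac23,\frac16$, and $v_k$ is fresh with probability $\frac16$.

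If $v_k$ is fresh, let $R_k$ record this fact and whether $v_k$ is a $U$ or a $V$, and put $X_k=|\xi_k|$. Otherwise put $R_k=\xi_k$ and let $X_k$ be an independent Bernoulli$(1/3)$ variable.

Let $\hat{\mathbb P}$ be the law under which $(f,R)$ keeps its distribution while the $X_k$ are independent Bernoulli$(1/3)$ variables, independent of $(f,R)$. We claim that the true law of $(f,R,X)$ is within total variation distance $W^{-3}$ of $\hat{\mathbb P}$.

Fix $k$ and a node $v$ of depth $k-1$. Let $Z$ list the variables $f,R,X$ along the path to $v$. It takes at most $(10W)^N$ values. Number the hexagons under $v$ in the order in which their labels are drawn. Let $\mathcal H_j$ be the history before the $j$th draw, and let $X^{(j)}$ indicate that the fresh node of that hexagon receives a nonzero offset. Then $X^{(j)}$ is Bernoulli$(1/3)$ given $\mathcal H_j$ and is determined by later histories. The chain rule for mutual information gives
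$$\sum_{j=1}^H I(X^{(j)};Z\mid\mathcal H_j)\le N\ln(10W).$$

Condition on $v_{k-1}=v$ and on $v_k$ being fresh. The index $j$ of its hexagon is uniform and independent of the run. Moreover, $(f,R,X_1,\dots,X_{k-1})$ is a function of $Z$, $\mathcal H_j$ and the independent choice of the rest of the path. By convexity, the conditional law of $X_k$ given $(f,R,X_1,\dots,X_{k-1})$ has expected relative entropy at most $N\ln(10W)/H$ from Bernoulli$(1/3)$. Non-fresh steps contribute nothing. Summing over $k$ and applying Pinsker's inequality bounds the distance by $N\sqrt{\ln(10W)/H}\le W^{-3}$.

**Part 3. An energy inequality.**

Define
$$A_0=\{f_0\},\qquad A_k^-=(A_{k-1}+\xi_k)\cap[W],\qquad A_k=A_k^-\cup\{f_k\}.$$
Every position in $A_k$ is eventually exposed at $v_k$. Hence the expected number of probes is at least $\Lambda\,\mathbb E|A_N|$.

Let $\mathcal G_k$ be generated by $f_0,\dots,f_k,R_1,\dots,R_k$. Put
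$$\rho_k(y)=\mathbb P(y\in A_k\mid\mathcal G_k),\qquad \rho_k^-(y)=\mathbb P(y\in A_k^-\mid\mathcal G_k),\qquad g_k=1-\rho_k^-(f_k),$$
with $g_0=1$. Then $\rho_k=\rho_k^-+g_k\mathbf 1_{f_k}$ and $\rho_k(f_k)=1$.

Extend functions on $[W]$ by zero. Let $S_s\varphi(y)=\varphi(y-s)$ for $y\in[W]$, and let $P=\frac16S_{-1}+\frac23S_0+\frac16S_1$. This is the symmetric kernel of a lazy random walk killed on leaving $[W]$. The law of $\xi_k$ gives $\mathbb E[\rho_k^-\mid\mathcal G_{k-1}]=P\rho_{k-1}$, and hence
$$\mathbb E[\rho_{k+t}\mid\mathcal G_k]=P^t\rho_k+\sum_{j=k+1}^{k+t}\mathbb E\big[g_jP^{k+t-j}\mathbf 1_{f_j}\mid\mathcal G_k\big].\tag{2}$$

Let $d(y)=\min\{y,W+1-y\}$, which satisfies $Pd\le d$. Define
$$\langle\varphi\rangle=\sum_y d(y)\varphi(y),\qquad \Gamma=\sum_{k=0}^N\mathbb E[d(f_k)g_k],$$
$$\mathcal E(\varphi)=\sum_{y=1}^{W-1}\min\{d(y),d(y+1)\}\,\big(\varphi(y+1)-\varphi(y)\big)^2 .$$

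Let $P_k=S_{R_k}$ at a non-fresh step. At a fresh step let $P_k=\frac23S_0+\frac13S_s$, where $s=1$ for a $U$ and $s=-1$ for a $V$. Under $\hat{\mathbb P}$, the analogues of our functions satisfy $\rho_k^-=P_k\rho_{k-1}$ exactly. The two laws have the same marginal on $(f,R)$, so their conditional probabilities of any event given $\mathcal G_k$ differ by at most $2W^{-3}$ in expectation. Writing $\varphi=\rho_{k-1}$ and using $\sum_yd(y)\le W^2$, we get
$$\mathbb E\langle(\rho_k^-)^2\rangle=\mathbb E\langle(P_k\varphi)^2\rangle+O(1/W).$$

At a non-fresh step, $(P_k\varphi)^2=P_k(\varphi^2)$. At a fresh step,
$$(P_k\varphi)^2=P_k(\varphi^2)-\tfrac29(\varphi-S_s\varphi)^2,\qquad \langle(\varphi-S_s\varphi)^2\rangle\ge\mathcal E(\varphi).$$
Freshness has probability $1/6$ independently of $\varphi$. By Part 2 again,
$$\mathbb E\langle P_k(\varphi^2)\rangle=\hat{\mathbb E}\langle S_{\xi_k}(\varphi^2)\rangle=\mathbb E\langle P(\varphi^2)\rangle+O(1/W)\le\mathbb E\langle\varphi^2\rangle+O(1/W).$$
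Finally, $\langle\rho_k^2\rangle\le\langle(\rho_k^-)^2\rangle+2d(f_k)g_k$. Together these give
$$\mathbb E\langle\rho_k^2\rangle\le\mathbb E\langle\rho_{k-1}^2\rangle-\tfrac1{27}\mathbb E\,\mathcal E(\rho_{k-1})+2\,\mathbb E[d(f_k)g_k]+O(1/W).$$
Summing over $k$,
$$\sum_{k=0}^{N-1}\mathbb E\,\mathcal E(\rho_k)\le54\,\Gamma+O(N/W).\tag{3}$$

**Part 4. The bound $\Gamma=\Omega(N)$.**

We show that for each $k<N/2$ there is a $\mathcal G_k$-measurable integer $\tau$, with $1\le\tau\le N/100$, such that
$$\tau\le\mathbb E\Big[\sum_{j=k}^{k+\tau-1}\big(30\,d(f_j)g_j+7\kappa\,\mathcal E(\rho_j)\big)\ \Big|\ \mathcal G_k\Big].\tag{4}$$
If $\mathcal E(\rho_k)\ge1/(4\kappa)$, take $\tau=1$.

Otherwise, assume by reflection that $f_k\le(W+1)/2$. Let $r$ be the least multiple of $\kappa$ with $r\ge f_k$. Then $r/\kappa\le f_k\le r\le(W+1)/2$. By Cauchy–Schwarz,
$$|\varphi(y)-\varphi(y')|\le\sqrt{\kappa\,\mathcal E(\varphi)}\qquad\text{for }y,y'\in[r/\kappa,r].\tag{5}$$
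Hence $\rho_k\ge1/2$ throughout this interval. Take $\tau=r^2/100$.

By Kolmogorov's inequality, the lazy walk from $r/2$ stays within distance $r/4$ for $\tau$ steps with probability at least $0.9$. So (2) gives
$$\sum_{t<\tau}\mathbb E[\rho_{k+t}(r/2)\mid\mathcal G_k]\ge0.45\,\tau.$$

The walk from $r/\kappa$ leaves $(0,r)$ after at most $3r^2/\kappa$ steps on average, and it leaves at $r$ with probability $1/\kappa$. Thus $\sum_{t<\tau}P^t\rho_k(r/\kappa)\le301\tau/\kappa\le0.05\,\tau$. The Green function of the killed walk is
$$\sum_{t\ge0}P^t(y,y')=\frac{6\min\{y,y'\}\,(W+1-\max\{y,y'\})}{W+1}\le6\,d(y).$$
So (2) also gives
$$\sum_{t<\tau}\mathbb E[\rho_{k+t}(r/\kappa)\mid\mathcal G_k]\le0.05\,\tau+6\sum_{j=k}^{k+\tau-1}\mathbb E[d(f_j)g_j\mid\mathcal G_k].$$
By (5), $\rho_j(r/2)-\rho_j(r/\kappa)\le0.2+1.25\,\kappa\,\mathcal E(\rho_j)$. Combining this with the bounds at $r/2$ and $r/\kappa$ yields (4).

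Starting from $k=0$, apply (4) to consecutive intervals until their union reaches $N/2$. Their starting points are stopping times, and all of them end before $N$. With (3) we obtain
$$N/2\le30\,\Gamma+7\kappa\big(54\,\Gamma+O(N/W)\big),$$
so $\Gamma=\Omega(W^2)$.

**Part 5. Counting probes.**

The function $\psi(y)=\sin(\pi y/(W+1))$ satisfies $2d(y)/(W+1)\le\psi(y)\le1$. It is an eigenfunction of $P$ with eigenvalue at least $1-2/W^2$. By (2),
$$\mathbb E|A_N|\ge\mathbb E\sum_y\psi(y)\rho_N(y)\ge\Big(1-\frac2{W^2}\Big)^N\frac{2\,\Gamma}{W+1}=\Omega(W).\qquad\blacksquare$$

### Lemma 1

Match $e_r$ with $u_r$ for $r\le p$, and $o_r$ with $u_{D+r}$ for $r>p-\lambda_p$.

If $\lambda_p=0$, match each $i_j$ with $u_{j+p}$ and each $s_k$ with $z_{k+p-1}$.

If $\lambda_p=1$, let $i_{j^*}$ be the individual in the straddling pairs. Match her with her favorite straddling partner $s_{k^*}$. Match $i_j$ with $u_{j+p}$ for $j<j^*$ and with $u_{j+p-1}$ for $j>j^*$. Match $s_k$ with $z_{k+p}$ for $k<k^*$ and with $z_{k+p-1}$ for $k>k^*$.

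The unmatched individuals are the stated outputs. We check the three kinds of possible blocking pairs.

- The institutions $u_1,u_2,\dots$ hold, in this order, the on inputs $e_r$, individuals $i_j$ by increasing index, and outputs $o_r$. An individual who prefers $u_r$ to her assignment is therefore ranked below its partner. This includes $i_{j^*}$, who prefers $u_r$ only if $r<j^*+p$.
- An individual $z_r$ prefers only institutions of higher index than her partner, or all her institutions if she is unmatched. Each of these holds some $z_{r'}$ with $r'>r$, unless it is $s_{k^*}$. In that case $r\le k^*+p-1$, and $s_{k^*}$ prefers $i_{j^*}$ because $y(j^*,k^*)>p$.
- If $i_j$ prefers $s_k$ to her partner, then $x(j,k)\le p$ and $(j,k)$ does not straddle $p$. Hence $y(j,k)\le p$, so $s_k$ ranks $i_j$ below $z_{k+p-1}$ and thus below its partner. $\blacksquare$

### Lemma 2

Take the union of the stable matchings of the devices, and match each off free input with her new first choice. An off wire is matched in the first part of her list, so she cannot block in the device she enters. An on wire is unmatched in the device she leaves, where she blocks with no one. She is matched in the device she enters, if there is one. Every possible blocking pair lies within one device, so the union is stable. Its unmatched individuals are the on free outputs. The rural hospitals theorem gives the claim. $\blacksquare$

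### Proposition 2

A network **supports** a set $Y$ of free outputs if, for every choice of $|Y|$ free inputs, it has a state in which the on free wires are exactly those inputs and $Y$.

A **reader of strength $b$** for a word $a\in\Sigma^W$ is a network whose free outputs are $b$ copies of each $(q,c)\in[W]\times\Sigma$. For every $p\in[W]$, it must support the set of all copies of those $(q,c)$ with $q<p$ or $(q,c)=(p,a(p))$. We build a reader of strength $B_k$ for $a_v$ at every node $v$ of depth $k$. The wiring will not depend on the tree instance.

**Part 1. Three tools.**

A **sorter** on $w$ wires is an acyclic network of $O(w\log^2w)$ gates whose on outputs always form an initial segment (Batcher, 1968). By running it twice, we may assume that no gate has both a free input and a free output. Any nested sequence of sets of wires can be turned on by a sorter, by ordering the wires so that each set is an initial segment.

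A **formula** in $\wedge$ and $\vee$ whose arguments are distinct wires can be computed by gates. It leaves some spare outputs.

Suppose that the free inputs of a network are exactly the inputs of one sorter, and that some free outputs are designated. To **close** the network, identify all other free outputs with inputs of that sorter. If the open network has a state whose on designated outputs are $Y$, then the closed network supports $Y$. Indeed, every device preserves the number of on wires. So turning on any $|Y|$ of the remaining free inputs gives the sorter the same number of on inputs as before, and hence the same outputs.

**Part 2. Leaves.**

Feed the $K$ blocks of a leaf from one sorter. Arrange that, for each $p$, some initial segment gives every block the inputs of Lemma 1. Send all first output bundles through a second sorter, and all second output bundles through a third.

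Let $J=K/B$. The total lag at $p$ is $Bj$ with $0<j<J$ and $j\equiv a_\ell(p)\pmod{|\Sigma|}$. The two output sorters then have $K(p-1)+B(J-j)$ and $K(p-1)+Bj$ wires on, respectively.

Divide the outputs of each into consecutive groups of $K$ wires, and each group into $J$ bundles of $B$ wires. For $q\in[W]$ and $0<j'<J$, take the wire-by-wire conjunction of bundle $J-j'$ in group $q$ of the first output sorter with bundle $j'$ in group $q$ of the other. This conjunction is on exactly when $q<p$ or $(q,j')=(p,j)$. The disjunction over $j'\equiv c\pmod{|\Sigma|}$ gives the $B$ copies of output $(q,c)$. Closing gives the reader.

**Part 3. Adapters.**

Let $\mathcal V$ be a finite set. Let $Y(q,c)\subseteq\mathcal V$, for $0\le q\le W+1$ and $c\in\Sigma$, satisfy $Y(q,c)\subseteq Y(q',c')$ whenever $q<q'$. From a reader of strength $2|\mathcal V|$ for $a$, we build an **adapter**: a network with free outputs $\mathcal V$ that supports $Y(q,a(\bar q))$ for every $q$.

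Use a sorter whose outputs are the reader's inputs and marker bundles $\mu_0,\dots,\mu_{W+2}$. For each $q\le W+1$, let some initial segment turn on the markers $\mu_0,\dots,\mu_q$ and the number of reader inputs required for position $\bar q$. Compute output $\nu\in\mathcal V$ as
$$\mu_{W+2}\ \vee\bigvee_{(q,c):\ \nu\in Y(q,c)}\big(\mu_q\wedge(\bar q,c)\big).$$
Each reader output is needed at most $2|\mathcal V|$ times, and each marker bundle has as many wires as needed.

At a given $q$, terms with larger index are off. Among terms with index $q$, only the one with $c=a(\bar q)$ is on. Terms with smaller index add nothing, by nestedness. Closing gives the adapter.

**Part 4. Internal nodes.**

Let $v$ have children of depth $k$, and put $F=F_k$ and $C=F|\Sigma|$. In each hexagon, link $U_i$ with $V_j$ whenever $i\ne j$. Give each child an adapter with three output bundles of $C(W+2)$ wires each. Its reader has the required strength $6C(W+2)=B_k$.

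The set $Y(q,c)$ is defined as follows, where $\sigma=c[k,\bar q]$.

- The first bundle has $F$ copies of each $(q',c')$ with $0\le q'\le W+1$. These are on when $q'<q$ or $(q',c')=(q,c)$, so $Cq+F$ wires are on.
- The bundle from $U_i$ to $V_j$ has its first $Cq+C\,\mathbf 1[\sigma\notin\{i,j\}]$ wires on.
- The bundle from $V_j$ to $U_i$ has its first $Cq+C\,\mathbf 1[\sigma\in\{i,j\}]$ wires on.

Each adapter receives two link bundles. Its remaining $C(W+2)$ inputs come from a central sorter, which also has markers $\mu_1,\dots,\mu_{W+1}$. For each $p\in[W]$, let an initial segment of this sorter turn on $\mu_1,\dots,\mu_p$, together with $C(p+1)+F$ wires to each $U_i$ and $C(p-1)+F$ wires to each $V_j$.

Fix $p$, and place each child at $q=p+\xi$, where $\xi$ is its offset. By (1), the value $\sigma$ read from its symbol is the true label. The numbers of on link wires are:

| Label | $U_i$ to $V_j$ | $V_j$ to $U_i$ |
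|---|---|---|
| $\sigma=i$ | $C(p+1)$ | $C(p+1)$ |
| $\sigma=j$ | $Cp$ | $Cp$ |
| $\sigma\notin\{i,j\}$ | $C(p+1)$ | $Cp$ |

Thus $U_\sigma$ and $V_\sigma$ have balanced links, and the center supplies exactly what their first bundles need. Each other $U_i$ receives $C$ more than its first bundle needs, and sends a net $C$ along its links. Each other $V_j$ receives $C$ less than it needs, and gains a net $C$ from its links. Every adapter therefore has equally many on inputs and outputs, so these settings extend to a state.

It remains to compute $a_v(p)$. A **guess** consists of a position $p'\in[W]$, a label for each hexagon, and a symbol $c_w$ for each child $w$. Writing $q_w$ for $p'$ plus the guessed offset of $w$, we require $c_w[k,\bar q_w]$ to equal the guessed label of $w$. The **term** of the guess is the conjunction of $\mu_{p'}$ and the wires $(q_w,c_w)$ of all children.

Define output $(p',c)$ as the disjunction of $\mu_{p'+1}$ and all terms with position $p'$ and $\sum_wc_w=c$. There are at most $W3^H|\Sigma|^{6H}$ guesses, so $F$ copies of each wire suffice for $B_{k-1}$ copies of each output.

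The markers turn on all outputs with $p'<p$ and keep off those with $p'>p$. Now consider a term with $p'=p$. Suppose it guesses $\sigma'\neq\sigma$ in some hexagon, and take $i\notin\{\sigma,\sigma'\}$. Then $U_i$ has position $p$ under both labels, but its guessed and true symbols differ in coordinate $[k,p]$. So the term is off. If all labels are right, the term is on exactly when all symbols are right. Hence $(p,c)$ is on exactly when $c=a_v(p)$. Closing gives the reader.

**Part 5. The market and its size.**

Turn on exactly one free input of the root's reader. There is a state whose only on free output is $(1,a_{\rm root}(1))$. For $i\in\mathbb Z_3$, let $\omega_i$ be the disjunction of the outputs $(1,c)$ with $c[0,1]=i$. Equation (1) and Lemma 2 give the stated property.

Each leaf uses $O(KW\log^2K)=O(KD)$ gates. Each sorter in Parts 3 and 4 has at most $M^2$ wires, so all other gates number $O(\Lambda M^4)=O(\beta)$. Each block has $O(D)$ agents and $\Theta(D^2)$ acceptable pairs, and no list is longer than $3D$. $\blacksquare$

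### Proposition 3

Call a map $x:[D]\to[W+1]$ **balanced** if each value is taken $g=D/(W+1)$ times. Its **prefix** at $p$ is $\{k:x(k)\le p\}$. For balanced $x,x'$, let $\Delta(x,x')\in\{0,1\}^W$ indicate the $p$ at which their prefixes differ.

**Lemma 3.** *Let $X$ be a nonempty set of balanced maps. Suppose that $t$ of the unit vectors $\mathbf 1_p$ lie outside the integer span of $\{\Delta(x,x'):x,x'\in X\}$. Then*
$$|X|\le(2W+2)^{(W+1)^2}\,\big(e(W+1)\big)^{g(W+1-t/2)}.$$

*Proof.* For $p,p'\in\{0,\dots,W\}$, say that $p$ **determines** $p'$ on a set if the prefix at $p'$ is a function of the prefix at $p$ on that set. Whenever some new determination holds on a subset of relative size at least $1/(2W+2)$, pass to that subset. Determinations persist, so after at most $(W+1)^2$ steps we reach a set $X'$ where no step is possible. Let ${\rm cl}(p)\subseteq[W]$ be the set of positions that $p$ determines on $X'$.

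Choose $x$ uniformly in $X'$, and $x'$ uniformly among the members of $X'$ with the same prefix at $p$. The probability that their prefixes agree at $p'$ is at most the relative size of the largest subset on which $p$ determines $p'$. For $p'\notin{\rm cl}(p)$ this is below $1/(2W+2)$. By a union bound, some pair agrees exactly on ${\rm cl}(p)$.

Subtracting the resulting vector for $p$ from the one for $0$ shows that the indicator of ${\rm cl}(p)\setminus{\rm cl}(0)$ is in the span. Determination is a preorder. By induction on $|{\rm cl}(p)|$, the indicator of every equivalence class not containing $0$ is in the span.

Each of the $t$ given positions is therefore equivalent to another element of $\{0,\dots,W\}$. Hence at least $t/2$ positions are determined by a smaller one. Describe $x\in X'$ by listing $x^{-1}(1),x^{-1}(2),\dots$ in order. At least $t/2$ of these sets are determined by the earlier ones, and each other set has at most $\binom Dg\le(e(W+1))^g$ possibilities. $\blacksquare$

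We now turn a deterministic procedure into a probing algorithm.

**Part 1. Answering questions.**

Each block is **live** or **fixed**, and has a set $\mathcal X$ of class maps. Initially all blocks are live, and $\mathcal X$ consists of all maps whose rows $x(j,\cdot)$ are balanced.

Consider a question to an agent $i_j$ or $s_k$ of a live block. Give the majority answer over the profiles $(x,x)$ with $x\in\mathcal X$, and keep the maps that give this answer. This retains at least half of $\mathcal X$. A fixed block has definite class maps and its set $\mathcal X$ no longer changes. Questions about definite lists are answered truthfully.

Take $x,x'\in\mathcal X$ and a row $j$. Give $i_j$ her list under $(x',x')$, and give every other agent its list under $(x,x)$. This profile is consistent with all answers, because each answer depends on one list. Only pairs in row $j$ can straddle. Since rows are balanced, the vector of lags is $\Delta(x(j,\cdot),x'(j,\cdot))$. Say that the block **offers** all vectors obtained in this way.

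Let $\tau=W2^WM$. A vector is **common** at a leaf if more than $\tau$ of its blocks, live or fixed, offer it. Cell $p$ is **controllable** if $\mathbf 1_p$ is in the integer span of the common vectors. Initially every cell is controllable, as one sees by exchanging entries of classes $p$ and $p+1$ in a row. The set of common vectors can only shrink.

**Part 2. Probing.**

Suppose an answer is about to make cell $p$ of a leaf uncontrollable. Probe the cell, obtaining a symbol $c$, and **set** it as follows. Write $\mathbf 1_p=\sum_vn_vv$ over the vectors that are common before the answer. For each such $v$, fix some live blocks so that each has lag vector $v$. Choose their number in $[M]$, congruent to $Bc\,n_v$ modulo $M$, and do not use the block being questioned.

Modulo $M$, this adds $Bc$ to the total lag at $p$ and changes no other total. It also makes the total at $p$ positive. Each cell is set at most once, so at most $\tau$ blocks of the leaf are ever fixed. A suitable live block is therefore always available.

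When the procedure stops, output its secret. To see that this is correct, set all remaining cells to their true symbols in the same way. Then give each remaining live block a profile $(x,x)$ with $x\in\mathcal X$. Since $\tau<K$, the result encodes the true tree instance, and it is consistent with every answer.

**Part 3. Counting questions.**

By Proposition 1, on some tree instance the algorithm probes at least $c_1W\Lambda/2$ cells. Consider a leaf $\ell$ with $t_\ell$ probed cells when the procedure stops. These cells are all uncontrollable.

At most $2^W\tau\le K/2$ of its blocks offer a vector that is not common. In every other block, Lemma 3 applies to each row of $\mathcal X$ with $t=t_\ell$. There are at least $(W+1)^D/(D+1)^{W+1}$ balanced rows, and $D\ge W^3$. So $\log|\mathcal X|$ has decreased by at least
$$D^2\Big(\frac{t_\ell\log W}{2(W+1)}-2\Big).$$
Each question reduces $\log|\mathcal X|$ by at most one, in at most one block. Summing over $K/2$ blocks of each leaf gives $\Omega(\beta D^2\log W)$ questions. $\blacksquare$

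### Proposition 4

**Part 1. The distribution.**

Draw a random tree instance. For each leaf $\ell$ and each $p\in[W]$, draw one bit for each of the leaf's $K$ blocks. These bits are uniform subject to their sum lying in $(0,K)$ and being congruent to $B\,a_\ell(p)$ modulo $M$.

In each block, draw $x$ uniformly among maps with balanced rows. For each $p\in[W]$, choose a uniform pair of class $p$ as the **key** of that class. Put $y=x$, except that a key whose bit is $1$ has $y=p+1$. The lags equal the bits, so the profile encodes the tree instance.

By the roots-of-unity formula, a sum of at least $K/2$ fair bits lies in any given residue class modulo $M$ with probability within $\cos(\pi/M)^{K/2}\le e^{-2K/M^2}$ of $1/M$. Excluding the totals $0$ and $K$ changes this by at most $2\cdot2^{-K/2}$. Put $\delta=3Me^{-2K/M^2}$. By Bayes' rule, for every symbol,
$$\text{any prescribed values of }j\le K/2\text{ bits of a cell have probability at least }(1-2\delta)2^{-j}.\tag{6}$$

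**Part 2. The probing algorithm.**

In the list of $s_k$, give $i_j$ the **level** $x(j,k)$ and give $z_{k+r}$ the level $r+1$. A comparison by $s_k$ is **close** if the two levels differ by at most one. The pair $(j,k)$ is **hit** once $i_j$ takes part in a close comparison by $s_k$. Every answer is determined by $x$, by which hit pairs are keys, and by the bits of those keys.

The probing algorithm draws $x$ and the keys itself, and runs the comparison procedure. For the first $K/2$ keys hit in a cell, it uses fair coins as their bits. If a further key of that cell is hit, it probes the cell and draws the remaining bits from their true conditional distribution.

For the analysis, complete all undrawn bits from their true conditional distribution. By (6), the real probability of any complete outcome is at least $(1-2\delta)^{W\Lambda}\ge1/2$ times its simulated probability. The simulated error is therefore at most $c_1/3$, and Proposition 1 applies.

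Let $Y$ be the number of pairs hit in the simulation. A class has $G=D^2/(W+1)$ pairs. Until its key is hit, the key is uniform among the pairs of the class not yet hit. So each of the first $G/2$ hits in a class is the key with probability at most $2/G$. At most $2Y/G$ classes have more than $G/2$ hits. The expected number of keys hit is thus at most $4\,\mathbb EY/G$. Each probe requires more than $K/2$ keys of its cell, so
$$\frac{c_1W\Lambda}2\le\frac2K\cdot\frac{4\,\mathbb EY}{G},\qquad\text{and hence}\qquad\mathbb EY=\Omega(\beta D^2).\tag{7}$$

**Part 3. Hits are expensive.**

Let the procedure have cost $t$, and fix its coins. If $Y\ge h$, then some sequence of answers leads to a set of close comparisons involving at least $h$ pairs. There are at most $4^t$ choices of the sequence and the set.

Fix one choice, and suppose for now that all classes are independent and uniform. Join two pairs when they are compared in the chosen set. A component with $b\ge2$ pairs has all its comparisons close with probability at most $(3/W)^{b-1}$. An isolated pair is compared with some $z_r$, and that comparison is close with probability at most $3/W$. So all chosen comparisons are close with probability at most $(3/W)^{h/2}$.

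Conditioning all rows to be balanced multiplies probabilities by at most $(D+1)^{(W+1)D\beta}\le2^{\beta D^2}$. Therefore
$$\mathbb P(Y\ge h)\le4^t\,2^{\beta D^2}(3/W)^{h/2},\qquad\text{so}\qquad\mathbb EY\le\frac{4t+2\beta D^2}{\log(W/3)}+O(1).$$
With (7), this gives $t=\Omega(\beta D^2\log W)$. $\blacksquare$

### Theorems 1 and 2

Let $W$ be the largest permitted integer not exceeding $\min\{L,\log(n/L)\}^{1/34}$. Take $K=M^4$, and let $D$ be the largest multiple of $W+1$ not exceeding $L/3$. These are admissible because $W\log^2K=O(W^{33})$.

The market of Proposition 2 has lists of length at most $L$ and has $O(\beta D)\le2^{O(W^{16})}L\le n$ agents. Take as many disjoint copies as fit, say $k=\Omega(n/(\beta D))$. A stable matching reveals the secret of every copy. Since
$$k\beta D^2\log W=\Omega\big(nL\min\{\log L,\log\log(n/L)\}\big),$$
it remains to add the costs over the copies.

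**Theorem 1.** By Proposition 3, each copy has a way of answering that leaves its secret undetermined until it has received $\Omega(\beta D^2\log W)$ questions. Use it separately in every copy. Each question goes to one copy, so the costs add.

**Theorem 2.** Suppose a procedure has cost $t$. A constant number of repetitions determines the secret of any given copy with error at most $c_1/12$.

Given a market drawn as in Proposition 4, place it in a uniformly chosen copy, and draw the other copies independently from the same distribution. The chosen copy receives $O(t/k)$ comparisons in expectation. Stop if it receives more than $12/c_1$ times this expectation. By Markov's inequality, the result has error at most $c_1/6$ and cost $O(t/k)$. Proposition 4 gives $t=\Omega(k\beta D^2\log W)$. $\blacksquare$

### Corollary 2

Sorting gives the upper bounds. For the lower bounds, take $W=\Theta((\log m)^{1/17})$ and $D=\Theta(\log^3m)$. Let $K$ be the largest multiple of $2M$ for which the market of Proposition 2 has at most $m-4$ acceptable pairs. For large $m$ these parameters are admissible, and $\beta D^2\log W=\Omega(m\log\log m)$.

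**Part 1.** Deciding whether each of $\omega_0,\omega_1,\omega_2$ is matched determines the secret, after a constant number of repetitions in the randomized case. By Propositions 3 and 4, at least one of these three problems has the stated cost.

**Part 2.** Let $\omega$ be the individual from Part 1. Add three agents with lists
$$\alpha:\ \omega\succ\alpha'\succ\alpha'',\qquad\alpha':\ \alpha''\succ\alpha,\qquad\alpha'':\ \alpha\succ\alpha',$$
and put $\alpha$ last on the list of $\omega$.

If $\omega$ is unmatched in a stable matching of the market, adding the pairs $\{\omega,\alpha\}$ and $\{\alpha',\alpha''\}$ gives a stable roommates matching.

Conversely, suppose a roommates matching does not pair $\alpha$ with $\omega$. Then one of the three new agents is unmatched, and blocks with the new agent who ranks it first among the three. So every stable roommates matching contains $\{\omega,\alpha\}$. Deleting the new agents leaves a stable matching of the market in which $\omega$ is unmatched.

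The roommates problem is therefore solvable exactly when $\omega$ is unmatched in the market's stable matchings. $\blacksquare$
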